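# ALL-TO-ALL SYNCHRONIZATION IN IKEDA NETWORKS WITH ARBITRARILY STRONG RESPONSE FEEDBACK

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The known stability condition for complete synchronization of Ikeda systems coupled through their delayed nonlinearity requires the response feedback to be weaker than the relaxation rate $\alpha$. We prove that this condition can be dropped. Take any bound on the response feedback, any nonzero level of common noise, and any delay outside an explicit countable set. If the drive gain is large enough, the network synchronizes with probability one from every initial state, whatever its size and topology. In driven networks the convergence rate approaches $\alpha$, and synchronization tolerates independent noise in the nodes. We also give an explicit stability condition and a finite-time result for the noise-free equations.

PACS numbers: 05.45.Xt, 02.30.Ks, 05.40.Ca

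Key words: Ikeda model, time delay, networks, all-to-all synchronization, global stability, averaging.

## I. INTRODUCTION

Networks of delayed-feedback oscillators model arrays of lasers and optoelectronic loops. Their use in chaos-based communication depends on every receiver reproducing the transmitted waveform. It is therefore important to know when the synchronized regime exists and attracts.

Shahverdiev et al. [1] studied five Ikeda systems: a driver of gain $m_1$ feeding two chains of two responses. They took all response feedbacks and couplings equal to $m_2=m_1/2$ and obtained the sufficient condition $\alpha>|m_2|$ for linear stability. They also observed synchronization numerically when this condition fails.

The Lyapunov–Krasovskii criteria [2,3] and their global versions of Halanay type (see [4] for a recent one) replace the slope of the nonlinearity by its maximum. They therefore cannot detect any benefit from a strong drive. The master stability function [5] and its long-delay theory [2,6,7] give sharper local criteria, but these involve Lyapunov exponents which, for Ikeda chaos, are found numerically. At large gain the delayed force is often modelled as a rapidly fluctuating noise of zero mean [8,9]. That description rests on an assumption of statistical independence.

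Here we prove the required averaging property from the equations. It yields global synchronization for arbitrarily large $|m_2|/\alpha$. To our knowledge this is the first such result for the Ikeda model with constant delay. Some perturbation of the deterministic model is unavoidable in a statement about all initial states (Sec. II), and we use arbitrarily weak additive noise.

Several ideas come from earlier work:

- stabilization of delay equations by fast oscillations [10], which are imposed externally there and generated by the system here;
- combining weak noise with large gain [11];
- passing from local to global synchronization by recurrence [12];
- Fourier analysis of skew products [13].

Section II gives the model and the results. Section III proves the averaging property, Sec. IV derives stability, and Sec. V concludes.

## II. SYSTEM MODEL

Let $\alpha,\tau>0$ and let $W$ be a standard Brownian motion. We study

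$$dx_i=\Big[-\alpha x_i+\sum_{j=0}^N M_{ij}\sin x_j(t-\tau)\Big]dt+\sigma\,dW,\qquad i=0,\dots,N,\tag{1}$$

with continuous histories on $[-\tau,0]$. The real matrix $M$ holds the feedback strengths on its diagonal and the couplings elsewhere. As usual, the regime $x_0=\dots=x_N$ is invariant exactly when the row sums agree:

$$\sum_j M_{ij}=m\quad\text{for all } i.\tag{2}$$

We assume (2) with $m>0$ and call $m$ the drive gain.

Put $x=x_0$, $x_\tau=x(t-\tau)$, $\Delta_i=x_i-x$ and $B_{ij}=M_{ij}-M_{0j}$ for $i,j\ge1$. With the sine acting componentwise,

$$\dot\Delta=-\alpha\Delta+B\,[\sin(x_\tau+\Delta_\tau)-\sin x_\tau].\tag{3}$$

The linearized error and the synchronized motion obey

$$\dot\Delta=-\alpha\Delta+(\cos x_\tau)\,B\Delta_\tau,\tag{4}$$

$$dx=(-\alpha x+m\sin x_\tau)\,dt+\sigma\,dW.\tag{5}$$

Write $\|\Delta\|_t=\max_{t-\tau\le s\le t}|\Delta(s)|$ and $q=e^{-\alpha\tau}$. We call the delay *nonresonant* if $q$ is not a root of a monic polynomial with integer coefficients. Only countably many delays are resonant. By the Hermite–Lindemann theorem, $q$ is transcendental whenever $\alpha\tau$ is algebraic, so every rational $\alpha\tau$ is nonresonant.

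**Theorem 1.** *Let $\sigma>0$ and $K\ge1$, and let all eigenvalues of $B$ have modulus less than $K\alpha$. Assume one of the following.*

*(a) The delay is nonresonant and $m\ge m_*$, where $m_*$ is a finite threshold depending only on $\alpha,\tau,\sigma,K$.*

*(b) The parameters satisfy*

$$K\le\tfrac14e^{\alpha\tau-1},\qquad \frac m\alpha\,\min\Big(1,\frac{\sigma}{\sqrt\alpha}\Big)\ge320\,K^4(\ln4K)^{3/2}.\tag{6}$$

*Then for every initial history of (1), with probability one, all differences $x_i-x_j$ tend to zero exponentially. Moreover, there are $C,\gamma>0$, independent of the histories, such that the solutions of (4)–(5) satisfy*

$$(E\|\Delta\|_t^2)^{1/2}\le Ce^{-\gamma t}\|\Delta\|_0.\tag{7}$$

The network of [1] consists of the chains $x\to y\to z$ and $x\to u\to w$. The feedbacks of $x,y,z,u,w$ are $m_1,\dots,m_5$, and the couplings are $m_6,m_8$ in the first chain and $m_7,m_9$ in the second. Condition (2) reads

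$$m_1=m_2+m_6=m_3+m_8=m_4+m_7=m_5+m_9,$$

and the eigenvalues of $B$ are $m_2,\dots,m_5$. Theorem 1(a) thus gives $x=y=z=u=w$ asymptotically for *any* values of these four feedbacks, once $m_1$ is large.

The hypothesis $\sigma>0$ cannot be omitted. If $\sigma=0$ and $m_2>\alpha$, the equation $\alpha y_*=m_2\sin y_*$ has a root $y_*\ne0$. Then $x\equiv0$, $y\equiv y_*$ is an unsynchronized solution for every $m_1$.

The next two results concern *driven* networks, those with $M_{0j}=0$ for $j\ge1$, in which $x$ solves (5) exactly. They use any norm $|v|=\max_i|v_i|/d_i$ with weights $d_i\ge1$. For the network of [1], take weight $1$ for $y,u$ and $m/\alpha$ for $z,w$. Then $\|B\|\le\max_{2\le i\le5}|m_i|+2\alpha$ for large $m$.

**Theorem 2.** *Consider a driven network with $\|B\|\le K\alpha$, $\sigma>0$ and nonresonant delay. Replace the noise in node $i\ge1$ by $\sigma_i\,dW_i$, where $W,W_1,\dots,W_N$ have arbitrary constant correlations. Put $\bar\sigma^2=\sum_iE[\sigma_iW_i(1)-\sigma W(1)]^2$. For $0<\gamma<\alpha$ and $m\ge m_*(\alpha,\tau,\sigma,K,\gamma)$, the nonlinear errors satisfy, for all histories and all $t\ge0$,*

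$$(E\|\Delta\|_t^2)^{1/2}\le C\,\big(e^{-\gamma t}\|\Delta\|_0+\bar\sigma\big),\qquad C=C(\alpha,\tau,K,\gamma).$$

The noise therefore need not be common. If it acts on the driver alone, the residual error is at most $C\sqrt N\sigma$, with $C$ independent of $\sigma$ and $m$.

**Theorem 3.** *Consider a driven network with $\|B\|\le K\alpha$, $\sigma=0$ and $q$ transcendental. Let the driver start from a constant history $\varphi$ with $\sin\varphi\neq0$. For every $T$ and $m\ge m_*(\alpha,\tau,K,\varphi,T)$, and for all response histories,*

$$|\Delta(t)|\le Ce^{-\alpha t}\|\Delta\|_0\quad(0\le t\le T),\qquad C=C(\alpha,\tau,K).$$

In the proofs we set $\alpha=1$. This rescaling of time replaces $M,\tau,\sigma$ by $M/\alpha$, $\alpha\tau$, $\sigma/\sqrt\alpha$.

## III. SELF-AVERAGING OF THE DRIVE

For a continuous path $x$ define

$$Z(t)=\int_0^te^{ix(s)}ds,\qquad \varepsilon_T=\inf_{c\ge0}\,\sup_J\Big|\int_Je^{ix(s)}ds\Big|,$$

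where $J$ ranges over intervals in $[0,T]\setminus(c,c+\tau)$. Thus $\varepsilon_T$ is small when $e^{ix}$ averages out except during one delay interval.

**Proposition.** *Let $\sigma>0$ and let the delay be nonresonant. For every $T$, the solutions of (5) satisfy $E\varepsilon_T^2\to0$ as $m\to\infty$, uniformly in the history.*

### A. The fast dynamics

Consider $n$ time windows of length $O(1/m)$, spaced by $\tau$. On them, (5) will reduce to the following system, with a fixed frequency vector $\omega\in\mathbb R^n$:

$$\theta_1(s)=\theta_1-\omega_1s+a(s),\qquad \theta_j(s)=\theta_j-\omega_js+\int_0^s\sin\theta_{j-1}(v)\,dv\quad(2\le j\le n).\tag{8}$$

Here $a$ belongs to the space $\mathcal A$ of 1-Lipschitz functions on $\mathbb R$ with $a(0)=0$. This space is compact under locally uniform convergence.

Put $(S_sa)(v)=a(s+v)-a(s)$. Then $\Psi_s(a,\theta)=(S_sa,\theta(s))$ is a continuous flow on $\mathcal A\times\mathbb T^n$. The map $\theta\mapsto\theta(s)$ is triangular with unit diagonal, so it preserves normalized Lebesgue measure $d\theta$.

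**Lemma 1.** *For each $S$-invariant probability measure $\nu$ on $\mathcal A$ there is a countable set $\Sigma$, independent of $\omega$, with the following property. Let $l_j\in\mathbb Z$, and suppose that a nonzero function*

$$F=e^{il_j\theta_j}G(a,\theta_1,\dots,\theta_{j-1})\in L^2(\nu\times d\theta)$$

*satisfies $F\circ\Psi_s=e^{i\lambda s}F$ for all $s$. Then $\lambda+l_1\omega_1+\dots+l_j\omega_j\in\Sigma$ for some integers $l_1,\dots,l_{j-1}$. If $\nu$ is concentrated at $a=0$, then $\Sigma=\{0\}$.*

*Proof.* Let $\Sigma$ be the set of eigenfrequencies of the flow with $n=1$ and $\omega_1=0$. It is countable, since eigenfunctions of different frequencies are orthogonal and $L^2$ is separable. For $j=1$, $F$ is an eigenfunction of that flow with frequency $\lambda+l_1\omega_1$, as required.

Let $j\ge2$ and $\mu=\lambda+l_j\omega_j$. The eigenvalue equation becomes

$$G\circ\Psi_s=\exp\Big(i\mu s-il_j\int_0^s\sin\theta_{j-1}(v)\,dv\Big)\,G.\tag{9}$$

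Hence $|G|$ is invariant. Dividing by it where it is nonzero, we may assume $|G|\in\{0,1\}$.

Rotation of $\theta_{j-1}$ by an angle $\phi$ commutes with the flow of the first $j-1$ phases. So the rotated function $G_\phi$ satisfies (9) with $\sin(\theta_{j-1}(v)+\phi)$ in the integral. For a positive integer $p$, take $\phi=\arccos(1-1/(2p))$. Then

$$p\sin(\theta+\phi)+p\sin(\theta-\phi)=(2p-1)\sin\theta .$$

The integrals therefore cancel in the product $\tilde G=G_\phi^{\,p}\,G_{-\phi}^{\,p}\,\bar G^{\,2p-1}$, leaving $\tilde G\circ\Psi_s=e^{i\mu s}\tilde G$.

As $p\to\infty$ we have $|G_{\pm\phi}|\to|G|$ in $L^1$, so $\tilde G\ne0$ for large $p$. Any nonzero Fourier component of $\tilde G$ in $\theta_{j-1}$ is again an eigenfunction of frequency $\mu$. Induction on $j$ finishes the proof. ∎

Define the continuous function

$$\Gamma_L(a,\omega)=\int_{\mathbb T^n}\Big|\frac1L\int_0^Le^{i\theta_n(s)}ds\Big|\,d\theta .$$

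**Lemma 2.** *Given $a_k\in\mathcal A$ and $L_k\to\infty$, there are a subsequence and a countable set $\Sigma$ with the following property. Along the subsequence, $\Gamma_{L_k}(a_k,\omega^k)\to0$ whenever $\omega^k\to\omega$ and*

$$\omega_n+\sum_{j<n}l_j\omega_j\notin\Sigma\quad\text{for all integers } l_j.\tag{10}$$

*Proof.* Along a subsequence, the measures $\nu_k=L_k^{-1}\int_0^{L_k}\delta_{S_sa_k}ds$ converge to an invariant measure $\nu$. Take its set $\Sigma$ from Lemma 1.

Replace the long average by an average of averages of length $L$. Since $d\theta$ is preserved,

$$\Gamma_{L_k}(a_k,\omega^k)\le\int\Gamma_L(a,\omega^k)\,d\nu_k+\frac L{L_k}\ \longrightarrow\ \int\Gamma_L(a,\omega)\,d\nu .$$

By the mean ergodic theorem, $L^{-1}\int_0^Le^{i\theta_n(s)}ds$ converges in $L^2(\nu\times d\theta)$, as $L\to\infty$, to an invariant function $e^{i\theta_n}G(a,\theta_1,\dots,\theta_{n-1})$. By Lemma 1 and (10), this function is zero. ∎

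### B. Proof of the Proposition

The mechanism is as follows. An interval on which $e^{ix}$ fails to average out amplifies the noise into a random displacement of $x$ of order $m$. As this displacement relaxes, it contributes frequencies in the ratios $1:q:q^2:\cdots$ to (8). Lemma 2 then forces averaging at later times.

Take any sequence of histories and gains $m\to\infty$. We omit the sequence index. The paths $Z$ are 1-Lipschitz, so along a subsequence they converge in law, locally uniformly, to $\int_0^t\zeta$ with $|\zeta|\le1$. Since $\varepsilon_T$ is a bounded continuous functional of $Z$, it suffices to prove that, almost surely,

$$\zeta=0\ \text{ a.e. outside some interval }[c,c+\tau].\tag{11}$$

Write $x=x(0)e^{-t}+p(t)+\sigma U(t)$, where $U(t)=\int_0^te^{s-t}dW(s)$ and $|\dot p|\le2m$.

Suppose first that $|x(0)|/m\to\infty$. Integration by parts gives $|\int_Je^{i(x-\sigma U)}|\le C_Tm/|x(0)|$ for intervals $J\subset[0,T]$. Approximating $e^{i\sigma U}$ uniformly by step functions gives $\zeta=0$. We may therefore assume that $x(0)/m$ is bounded. Then $x/m$ is bounded in probability on finite intervals of positive times.

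Fix $n\ge1$, numbers $0\le r<r'<r+\tau$, and a nonzero $C^1$ function $\chi$ supported in $[r,r']$. Put

$$V=\Big|\int e^s\chi\cos x\,ds\Big|+\Big|\int e^s\chi^2\sin x\,ds\Big|,\qquad D=\max_{r+\tau\le s\le r+n\tau}|Z(s)-Z(r+\tau)|.$$

Both are bounded continuous functionals of $Z$, so they are also defined for the limit process.

Fix $t\in(r'+n\tau,\ r+(n+1)\tau)$ and put $t_j=t-(n-j)\tau$, so that $r'<t_0<r+\tau$. Define $a\in\mathcal A$ by $\dot a(s)=\sin x(t_0+s/m)$ for $0\le s\le m(r+\tau-t_0)$, and $\dot a=0$ otherwise. For $1\le j\le n$ define

$$\omega_j=\frac{x(r+\tau)}m\,e^{r+\tau-t_j}+\int_r^{\min(t_{j-1},\,r+\tau)}e^{s-t_{j-1}}\sin x(s)\,ds .$$

The quantities $V,a,\omega$ are determined by the noise up to time $r+\tau$.

**Step 1: the frequencies avoid resonance.** We claim that

$$\lim_{L\to\infty}\ \sup_m E[V\,\Gamma_L(a,\omega)]=0,\tag{12}$$

where the supremum runs over our sequence.

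Put $g=\dot\chi+\chi$ and $\xi=\sigma\int g\,dW/\int g^2$. The variable $\xi$ has a fixed nondegenerate Gaussian law. It is independent of the process $W^\circ(s)=W(s)-\sigma^{-1}\xi\int_0^sg$. If $x^\circ$ solves (5) with $W^\circ$ in place of $W$, then $x=x^\circ+\xi\chi$ up to time $r+\tau$. Consequently

$$\omega_j=\beta_j+e^{-t_0}q^{j-1}\Phi(\xi),\qquad V=|\Phi'(\xi)|+|\Phi''(\xi)|,$$

where

$$\Phi(\xi)=\int_r^{r'}e^s\sin(x^\circ+\xi\chi)\,ds .$$

The function $\Phi$, the vector $\beta$ and the path $a$ depend only on $x^\circ$. The vector $\beta$ is bounded in probability.

Suppose (12) fails. Conditioning on $W^\circ$, we find $L_k\to\infty$ and realizations $(a_k,\beta^k,\Phi_k)$, with $\beta^k$ bounded, for which the $\xi$-average of $V\Gamma_{L_k}$ stays above a positive constant. The $\Phi_k$ are entire and locally uniformly bounded. Pass to a subsequence along which $\beta^k$ converges, $\Phi_k\to\Phi_\infty$ locally uniformly in $\mathbb C$, and Lemma 2 applies.

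If $\Phi_\infty$ is constant, then $V\to0$ for each $\xi$. Otherwise, the limiting frequencies satisfy

$$\omega_n+\sum_{j<n}l_j\omega_j=\text{const}+e^{-t_0}\Big(q^{n-1}+\sum_{j<n}l_jq^{j-1}\Big)\Phi_\infty(\xi).$$

The bracket is nonzero by nonresonance, and $\Phi_\infty$ has countable level sets. So (10) holds, and $\Gamma_{L_k}\to0$, for all but countably many $\xi$. In both cases dominated convergence gives a contradiction. This proves (12).

**Step 2: comparison with (8).** Variation of constants from time $r+\tau$, followed by integration by parts, gives

$$|x(t_j)/m-\omega_j|\le2D+o(1).$$

Here $o(1)$ means convergence to zero in probability as $m\to\infty$. Equation (5) also gives

$$x(t_j+s/m)=x(t_j)+\int_0^s\Big[\sin x(t_{j-1}+v/m)-\frac{x(t_j+v/m)}m\Big]dv+\sigma\big[W(t_j+s/m)-W(t_j)\big].$$

Start (8) at $\theta_j=x(t_j)$. For fixed $L$, induction on $j$ yields

$$\max_{0\le s\le L}|x(t_j+s/m)-\theta_j(s)|\le C_LD+o(1).$$

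Given the past at time $t_j-(r'-r)$, the variable $x(t_j)$ is Gaussian with a fixed positive variance. That time exceeds both $t_{j-1}$ and $r+\tau$. Hence, given the past at $r+\tau$, the vector $(x(t_j))_{j=1}^n$ modulo $2\pi$ has a density bounded by a constant $C$ independent of $m,L,t$.

For $A_L(t)=|L^{-1}\int_0^Le^{ix(t+s/m)}ds|$ and $\delta>0$ we conclude that

$$\limsup_{m\to\infty}E[V\,1_{\{D<\delta\}}A_L(t)]\le C\sup_mE[V\Gamma_L(a,\omega)]+C_L'\delta .\tag{13}$$

Every interval $J$ satisfies

$$\Big|\int_Je^{ix}\Big|\le\int_JA_L(t)\,dt+\frac Lm .\tag{14}$$

Take $J\subset(r'+n\tau,\ r+(n+1)\tau)$. The functional $V1_{\{D<\delta\}}|\int_JdZ|$ is lower semicontinuous in $Z$. By (14) and Fatou's lemma, its expectation for the limit process is at most the integral over $J$ of the right side of (13). Let $\delta\to0$ and then $L\to\infty$, using (12) and dominated convergence. We obtain

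$$E\Big[V\,1_{\{D=0\}}\Big|\int_J\zeta\Big|\Big]=0.\tag{15}$$

**Step 3: induction over delay intervals.** Call an interval $[r,r']$, with rational endpoints and length less than $\tau$, *active* if $\int_r^{r'}e^s\zeta\,ds\ne0$. Let $\chi$ run through a fixed sequence converging boundedly to the indicator of $(r,r')$. On an active interval, some such $\chi$ has $V\ne0$. So (15) implies that almost surely, for all active intervals and all $n\ge1$,

$$\zeta=0\text{ on }(r+\tau,\,r+n\tau)\ \Longrightarrow\ \zeta=0\text{ on }(r'+n\tau,\,r+(n+1)\tau).\tag{16}$$

If $\zeta\not\equiv0$, let $c$ be the left end of its essential support. There are active intervals in $(c,c+\tau)$ arbitrarily close to $c$. We claim that, for each $n\ge1$, $\zeta=0$ on $(c+\tau,\ r+(n+1)\tau)$ for every active $[r,r']\subset(c,c+\tau)$.

The premise of (16) is empty for $n=1$. For $n\ge2$ it follows from the claim for $n-1$. So the conclusion of (16) holds for all these active intervals. Those that shrink to $c$ give $\zeta=0$ on $(c+n\tau,\ c+(n+1)\tau)$. Combining this with (16) for $[r,r']$ and with the claim for $n-1$ proves the claim for $n$. Hence (11) holds. ∎

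## IV. STABILITY OF SYNCHRONIZATION

### A. From averaging to contraction

**Lemma 3.** *Let $x$ be any continuous path. Let $\Delta$ solve (3), measured in a weighted maximum norm, or (4), measured in any norm. If $\|B\|\le K$ and $b=K\tau e^\tau$, then*

$$|\Delta(t)|\le\big[(1+b)^2+C_T\varepsilon_T\big]e^{-t}\|\Delta\|_0\qquad(0\le t\le T),$$

*where $C_T$ depends only on $T,\tau,K$.*

*Proof.* We have

$$e^t\Delta(t)=\Delta(0)+e^\tau B\int_{-\tau}^{t-\tau}e^sf(s)\,ds,$$

with $f=\cos x\,\sin\Delta+\sin x\,(\cos\Delta-1)$ for (3) and $f=(\cos x)\Delta$ for (4). In both cases $|f|\le|\Delta|$. By Gronwall's inequality, $\Delta$ and $\dot\Delta$ are $O(\|\Delta\|_0)$ on $[0,T]$.

Fix $c$, and let $\varepsilon$ be the corresponding supremum in the definition of $\varepsilon_T$. By integration by parts, an interval in $[0,T]\setminus(c,c+\tau)$ contributes $O(\varepsilon\|\Delta\|_0)$. The interval $[-\tau,0]$ contributes at most $b\|\Delta\|_0$. Thus

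$$e^t|\Delta(t)|\le(1+b+O(\varepsilon))\|\Delta\|_0\qquad\text{for }0\le t\le\min(c+\tau,T).$$

For later $t$, the interval $(c,c+\tau)$ adds at most $b$ times this bound. Now minimize over $c$. ∎

*Proof of Theorem 2.* Choose $T\ge\tau$ with $(1+b)^2e^{\tau-T}\le\frac12e^{-\gamma T}$, and put $\Lambda=[(1+b)^2+C_T\varepsilon_T]e^{\tau-T}$. By the Proposition, $E\Lambda^2\le e^{-2\gamma T}$ for large $m$ and all histories.

Unequal noises add $d\eta$ to (3), where $\eta_i=\sigma_iW_i-\sigma W$. Lemma 3 and Gronwall's inequality give

$$\|\Delta\|_T\le\Lambda\|\Delta\|_0+e^{(1+K)T}\max_{t\le T}|\eta(t)|.$$

Put $Y_n=(E\|\Delta\|_{nT}^2)^{1/2}$. The Markov property and Doob's inequality yield

$$Y_{n+1}\le e^{-\gamma T}Y_n+2\sqrt T\,e^{(1+K)T}\bar\sigma .$$

Iterate this, and use Gronwall's inequality at intermediate times. ∎

*Proof of (7) in case (a).* The spectral assumption provides a norm with $\|B\|\le K$. Apply the preceding argument to (4), with $\eta=0$ and $\gamma=1/2$. The threshold $m_*$ does not depend on the norm. ∎

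*Proof of Theorem 3.* By Lemma 3 it suffices to show that $Z\to0$ on bounded intervals. Suppose this holds on $[0,(n-1)\tau]$, as it does for $n=1$. Then $x/m$ converges uniformly on $[0,n\tau]$. The limit is $(1-e^{-t})\sin\varphi$ for $t\le\tau$, and $(1-q)e^{\tau-t}\sin\varphi$ afterwards.

Fix $t\in((n-1)\tau,n\tau)$ and put $t_j=t-(n-j)\tau$. As in Step 2, on bounded $s$-intervals the paths $x(t_j+s/m)$ differ by $o(1)$ from a solution of (8) with $a=0$ and

$$\omega=e^{-t_1}\sin\varphi\ \big(-1,\ 1-q,\ (1-q)q,\ \dots,\ (1-q)q^{n-2}\big).$$

These frequencies are rationally independent, because $q$ is transcendental.

A nonconstant invariant function would have an invariant Fourier component with $l_j\ne0$ in the last phase on which it depends. Lemma 1 with $\Sigma=\{0\}$ excludes this. So Lebesgue measure is ergodic on each $\mathbb T^j$.

It is also the only invariant measure, by Furstenberg's argument [13]. Indeed, suppose this is known on $\mathbb T^{j-1}$. The $\theta_j$-rotates of an invariant measure on $\mathbb T^j$ then average to Lebesgue measure. Ergodic measures are extreme, so the rotates equal it.

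Unique ergodicity implies that the time averages of $e^{i\theta_n(s)}$ tend to zero uniformly in $\theta$. Hence $\lim_L\limsup_mA_L(t)=0$, and (14) gives $Z\to0$ on $[0,n\tau]$. ∎

### B. The explicit condition

We now prove (7) under (6). The point is that the linearized error is close to a derivative of the drive with respect to the noise.

After a linear change of coordinates, $\|B\|\le K$ in the Euclidean norm. Let $\|\cdot\|_2$ denote the root mean square. Fix $t\ge3\tau$ and put

$$Y=\sup_{t-4\tau\le s\le t-1}\|\Delta(s)\|_2,\qquad H=\ln4K\le\tau-1 .$$

Let $\psi(v)=\min\{1,\,8K^2v,\,8K^2(H-v)\}$ on $[0,H]$, and $\psi=0$ elsewhere. Then $\int_0^H(1-\psi)=1/(8K^2)$ and $\int\dot\psi^2=16K^2$. For $s\in I=[t-\tau-1,\,t-\tau]$ define

$$h^s(r)=\psi(s-\tau-r)\,B\Delta(r),\qquad P(s)=\int e^{r+\tau-s}\cos x(r)\,h^s(r)\,dr .$$

Variation of constants on $[s-H,s]$ gives

$$\|\Delta(s)-P(s)\|_2\le\Big(e^{-H}+\frac1{8K}\Big)Y=\frac{3Y}{8K},\qquad\|P(s)\|_2\le\frac{11}8Y.\tag{17}$$

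Fix $s$ and $s'=s+v$ in $I$ with $v>0$. The function $h=h^s$ is supported in $[s-2\tau+1,\ s-\tau]$ and is determined by the past at time $s-2\tau$. Let $\partial_j$ be the derivative at $\xi=0$ under the shift

$$dW\mapsto dW+\xi\sigma^{-1}(\dot h_j+h_j)\,dr .$$

Conditioning on that past, Gaussian integration by parts gives $E\,\partial_jX=E[X\kappa_j]$ for functionals $X$ that are bounded and have bounded derivative along the shift. Here $\kappa=\sigma^{-1}\int(\dot h+h)\,dW$. By (4) and the Itô isometry,

$$\|\kappa\|_2\le\sigma^{-1}K^2(4+\sqrt H)\,Y .$$

Up to time $s-\tau+1$, the shift changes $x$ to $x+\xi h_j$ and leaves $\Delta$ unchanged. Therefore

$$\partial_jx(s)=mP_j(s),\qquad\partial_jx(s')=e^{-v}mP_j(s),$$

$$\sum_j\partial_jP_j(s')=-\int e^{r+\tau-s'}\sin x(r)\ h^s(r)\cdot h^{s'}(r)\,dr .$$

The last expression has mean absolute value at most $K^2Y^2$. Now set

$$F=\frac{\sin(x(s)-x(s'))}{2(1-e^{-v})}+\frac{\sin(x(s)+x(s'))}{2(1+e^{-v})}.$$

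Then $|F|\le(1-e^{-2v})^{-1}$ and $\partial_jF=m\cos x(s)\cos x(s')\,P_j(s)$. Take $X=FP_j(s')$ and sum over $j$:

$$\big|E[\cos x(s)\cos x(s')\,P(s)\cdot P(s')]\big|\le\frac{K^2Y^2}{m(1-e^{-2v})}\Big[\frac{11(4+\sqrt H)}{8\sigma}+1\Big]\le\frac{8K^2\sqrt H\,Y^2}{m\min(1,\sigma)\,v}.$$

The last step uses $H\ge\ln4$ and $1-e^{-2v}\ge(1-e^{-2})v$.

By (6), this bound is at most $\beta Y^2/v$ with $\beta=1/(40K^2H)$. By (17), the left side is also at most $2Y^2$. Put $Q=\int_Ie^{s+\tau-t}\cos x(s)P(s)\,ds$. Since $\int_Ie^{2(s+\tau-t)}ds\le1/2$,

$$\|Q\|_2^2\le Y^2\int_0^1\min(2,\beta/v)\,dv=Y^2\beta\Big(1+\ln\frac2\beta\Big)\le\frac{3H+\ln5}{40K^2H}\,Y^2\le\frac{Y^2}{9K^2}.$$

Finally, variation of constants on $[t-1,t]$ and (17) give

$$\|\Delta(t)\|_2\le\Big[e^{-1}+\frac38(1-e^{-1})+\frac13\Big]Y\le0.94\,Y .$$

This holds for all $t\ge3\tau$, so $\|\Delta(t)\|_2$ decays exponentially, uniformly in the history of $x$. Integrating (4) over one delay interval gives (7). ∎

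### C. Global synchronization

It remains to deduce the almost sure statement of Theorem 1 from (7). We use the maximum norm, and constants may now depend on the network.

*Small errors.* Let $(\tilde\Delta,\tilde x)$ solve (4)–(5) with the same history and noise as the solution $(\Delta,x)$ of (1). By (7), choose $T\ge\tau$ with $E\|\tilde\Delta\|_T\le\frac14\|\Delta\|_0$.

The equation for $x$ differs from (5) by a drift $O(|\Delta_\tau|)$. Gronwall's inequality gives, on $[0,T]$,

$$|x-\tilde x|\le C\|\Delta\|_0,\qquad|\Delta-\tilde\Delta|\le C\|\Delta\|_0^2,$$

with a nonrandom $C$. Hence $E\|\Delta\|_T\le\frac12\|\Delta\|_0$ whenever $\|\Delta\|_0\le\rho:=1/(4C)$.

The sequence $2^n\|\Delta\|_{nT}$, stopped when $\|\Delta\|_{nT}$ first exceeds $\rho$, is therefore a nonnegative supermartingale, and so is almost surely bounded. If $\|\Delta\|_0\le\rho/2$, it is never stopped with probability at least $1/2$. On that event $\Delta\to0$ exponentially.

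*Return to small errors.* The sine is bounded, so $\Delta$ and $x-\sigma U$ are eventually bounded by nonrandom constants. The Ornstein–Uhlenbeck process $U$ is recurrent. Thus there is a nonrandom $R$ such that, almost surely, $|x(n)|\le R$ and $\|\Delta\|_n\le R$ at infinitely many integer times $n$.

Restart the clock, and $U$, at such a time. Take $K=\|B\|$ in Lemma 3, and choose $T'\ge\tau$ with $(1+b)^2e^{\tau-T'}R\le\rho/4$. The path $x-\sigma U$ has a nonrandom Lipschitz bound. On the event

$$\max_{t\le T'}|\sigma U(t)-\Omega t|\le1/\Omega ,$$

integration by parts therefore gives $\varepsilon_{T'}=O(1/\Omega)$. For a large fixed $\Omega$, Lemma 3 then yields $\|\Delta\|_{T'}\le\rho/2$. By the full support of Wiener measure, this event has a probability $p_0>0$, which does not depend on the state.

So the conditional probability of exponential synchronization, given the past, is at least $p_0/2$ at infinitely many integer times. By Lévy's zero–one law, this conditional probability converges to the indicator of the event. The event therefore has probability one, and Theorem 1 is proved. ∎

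## V. CONCLUSIONS

With any nonzero common noise and a nonresonant delay, a sufficiently strong drive synchronizes an Ikeda network globally, however large $|m_2|/\alpha$ is. The condition $\alpha>|m_2|$ is thus not a real limit on the response feedback. In driven networks the rate approaches that of a receiver with no feedback at all, and the noise need not be shared by the nodes.

The results have limits. They need a drive much stronger than the response feedback, so they do not cover the simulations of [1] at $m_1=2m_2$. The threshold $m_*$ comes from compactness, and condition (6) is not claimed to be sharp. We have not proved that the synchronized motion has a positive Lyapunov exponent, and the theorems do not assume it. It remains open whether Theorem 1(a) holds at resonant delays, and whether Theorem 3 extends to infinite time for typical histories.
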